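# Two-Phase Semantics for McCarthy's Amb in the Untyped λ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCarthy's *amb* runs two computations fairly and returns the value of either. Levy showed that it refutes the context lemma: two terms may agree on every closed instance and still be separated by a recursive context. We determine exactly what such contexts observe, for the untyped call-by-value λ-calculus with amb and an abort command. Contextual refinement coincides with refinement on closed instances, provided the instances may contain one new constant, which records whether it was called before or after a result was returned.

We then give a compositional denotational semantics for the same calculus, in a syntax-free graph model whose points have an early and a late component. We prove it adequate for convergence and for fair divergence. The model as a whole is not fully abstract. It is fully abstract when observed at the points definable from a single non-global point.

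## 1. Introduction

This paper concerns reasoning about higher-order programs with *ambiguous choice* [McC63]. The term $M\ \mathsf{amb}\ N$ may return any value of $M$ or $N$, but diverges only if both do. This amount of fairness defeats the usual methods. No least fixed point semantics with divergence at the bottom is sensitive to divergence [LLP05]. Levy [Lev07] showed that the context lemma fails, so that no well-pointed model exists. His result leaves two problems: to find a correct replacement for the context lemma, and to find a denotational semantics of another kind. We solve both for the untyped call-by-value calculus with an abort command $\mho$.

Our method has a parallel in Laird's study of erratic choice [Lai21], from which we take $\mho$. His models order programs twice: by inclusion of behaviours, and by a *stable* order in which one ascends by removing divergences. Approximating in the second order works where approximating in the first does not, and the constant $\mho$ helps to make the semantic structure programmable. Amb is not sequential, so stable *functions* are of no use here. The second order still has an analogue, because amb and $\mho$ together can remove the divergences of a value while preserving its convergent behaviour. We use this to interpolate between two terms by a third, which acts as one of them before a result is returned and as either of them afterwards. Its two phases differ only in their divergences, and for that reason a recursive context can imitate it.

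The results are an exact context lemma (Theorem 4.5), an adequate model (Theorem 5.6), and full abstraction relative to definable points (Theorem 6.2). Terms and contexts are finite throughout. For the calculus without $\mho$, the tests remain a sound proof method and the model remains adequate. We do not claim that the tests are complete for that calculus.

### 1.1 Related Work

**Operational semantics of amb.** Natural semantics for amb is due to Hughes and Moran [HM95, Mor98]. Lassen and Moran [LM99] obtained proof principles for recursion from a cost-sensitive equivalence, and Lassen [Las06] gave a normal form simulation. These methods are sound but do not characterize contextual equivalence. The closest work is Levy's [Lev07], which refutes the context lemma for general amb and proves it for amb at ground type. Example 2.4 adapts his counterexample, and Proposition 4.1 generalizes its use of recursion. Sabel and Schmidt-Schauß [SS08] prove a context lemma for call-by-need amb under a different observation, that every reduct may converge.

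Our tests extend the closed instances of uses of Mason and Talcott [MT91], whose induction reappears in Lemma 4.2. The use of two phases was suggested by the two-world characterization of strong equivalence of logic programs [LPV01].

**Denotational semantics of fairness.** Broy [Bro86] interprets first-order amb by successive fixed points. Countable erratic choice has higher-order models [DHP95, Lai21] and logical relations [BBS13], none of which covers amb. Berger and Tsuiki [BT22] model a globally angelic choice, which differs from McCarthy's. Our model is a graph model in the style of Engeler [Eng81]. Its two components resemble the priorities in Kobayashi and Ong's intersection types [KO09]. Non-well-founded types subject to a validity condition occur in Vial's work [Via17].

### 1.2 Outline of the Paper

Section 2 defines the calculus and the tests. Section 3 programs the removal of divergences, and Section 4 uses it to prove the context lemma. Section 5 constructs the model and proves adequacy. Section 6 connects the two results.

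## 2. Ambiguous Choice and Two-Phase Tests

The values and terms of the calculus $\Lambda$ are:

$$V,W ::= x \mid \lambda x.M \qquad\qquad M,N ::= V \mid V\,W \mid \mathsf{let}\ x=M\ \mathsf{in}\ N \mid M\ \mathsf{amb}\ N \mid \mho .$$

Evaluation of closed terms is defined inductively:

$$\frac{}{V\Downarrow V}\qquad \frac{M\{W/x\}\Downarrow U}{(\lambda x.M)\,W\Downarrow U}\qquad \frac{M\Downarrow V\quad N\{V/x\}\Downarrow U}{\mathsf{let}\ x=M\ \mathsf{in}\ N\Downarrow U}\qquad \frac{M_i\Downarrow U}{M_1\ \mathsf{amb}\ M_2\Downarrow U}$$

Divergence is defined coinductively:

$$\frac{M\{W/x\}\Uparrow}{(\lambda x.M)\,W\Uparrow}\qquad \frac{M\Uparrow}{\mathsf{let}\ x=M\ \mathsf{in}\ N\Uparrow}\qquad \frac{M\Downarrow V\quad N\{V/x\}\Uparrow}{\mathsf{let}\ x=M\ \mathsf{in}\ N\Uparrow}\qquad \frac{M\Uparrow\quad N\Uparrow}{M\ \mathsf{amb}\ N\Uparrow}$$

If $M\Downarrow U$ we call $U$ a *result* of $M$. The constant $\mho$ stops the whole program, so it has no result and does not diverge. Thus $M\ \mathsf{amb}\ \mho$ has the results of $M$ and never diverges.

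We write $I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$. Sequencing $M;N$ and iterated application $V\,W_1\cdots W_n$ are defined using $\mathsf{let}$. The variable $z$ in $\lambda z.M$ is always unused. Erratic choice is
$$M\oplus N \;=\; \mathsf{let}\ c=(\lambda z.M)\ \mathsf{amb}\ (\lambda z.N)\ \mathsf{in}\ c\,I.$$

*Contextual refinement* $M\lesssim N$ holds if $C[M]\Uparrow$ implies $C[N]\Uparrow$ for every context $C$ that closes both terms. A closed term $P$ has a result exactly when $(P\ \mathsf{amb}\ \mho);\Omega$ diverges. So $\lesssim$ also preserves convergence, and its kernel is may-and-must equivalence.

### 2.1 Tests

Let $\mathsf g=\lambda z.\mho$ and $\mathsf b=\lambda z.\Omega$. The language $\Lambda^{\mathsf{now}}$ adds a term $\mathsf{now}$ with the rule $\mathsf{now}\Downarrow\mathsf g$. We write $P^-$ and $P^+$ for the terms of $\Lambda$ obtained by replacing $\mathsf{now}$ in $P$ by $\mathsf g$ and by $\mathsf b$ respectively. The results of $P^-$ are exactly the values $U^-$ such that $P\Downarrow U$.

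**Definition 2.1.** A closed term $P$ of $\Lambda^{\mathsf{now}}$ *passes* if $P\Downarrow U$ for some $U$ with $U^+ I\Uparrow$. For $M,N\in\Lambda$, write $M\preceq N$ if the following hold for all closing substitutions $\theta$ and closed values $K$ in $\Lambda^{\mathsf{now}}$:

1. If $(M\theta)^+\Uparrow$ then $(N\theta)^+\Uparrow$.
2. If $\mathsf{let}\ y=M\theta\ \mathsf{in}\ K\,y$ passes then $\mathsf{let}\ y=N\theta\ \mathsf{in}\ K\,y$ passes.

A test therefore has a finite first phase, in which $\mathsf{now}$ yields $\mathsf g$, and an infinite second phase, in which it yields $\mathsf b$. The term under test is entered only once.

### 2.2 Replacement

A *compatible* relation has a part on values and a part on terms. It relates each variable to itself and is closed under the term formers, including the use of a value as a term.

Suppose given a set of *basic pairs*, each a pair of closed values or of closed terms. Let $\mathcal R$ be the least compatible relation containing them. It is closed under substitution of related values. The *critical pairs* are the basic pairs of terms, together with the closed pairs $(V\,W,\ V'\,W')$ such that $(V,V')$ is basic and $W\mathrel{\mathcal R}W'$.

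**Lemma 2.2.** *Suppose that, in every critical pair, each result on the left is $\mathcal R$-related to a result on the right.*

1. *The same then holds for all closed related terms.*
2. *Suppose also that $\mathcal R$ is a relation on $\Lambda$, and let $\mathcal D=\{Q' \mid Q\mathrel{\mathcal R}Q',\ Q\Uparrow\}$. Assume that whenever the left side of a critical pair diverges, the right side either diverges or follows from members of $\mathcal D$ by at least one divergence rule. Then every member of $\mathcal D$ diverges.*

*Proof.* A closed related pair that is not critical consists of two values, or of two redexes with related reducts, or of two terms with the same outermost former and related components. So a rule used on the left can be repeated on the right. This gives (1) by induction on evaluation. It gives (2) by coinduction, using (1) for the evaluation premise of $\mathsf{let}$. ∎

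Call a closed value $T$ *inert* if no application of $T$ or $T^+$ has a result, and $T^+$ diverges either on all arguments or on none. It is *bad* in the first case and *good* in the second.

**Corollary 2.3.** *Replacing inert values by inert values, bad ones only by bad ones, preserves passing. In $\Lambda$ it also preserves divergence.*

*Proof.* The critical pairs have no results, and in $\Lambda$ their right sides diverge if their left sides do. Apply Lemma 2.2(1) to the first phase and Lemma 2.2(2) to the second. ∎

**Example 2.4.** The following terms consult $x$ eagerly and lazily:
$$M_e=\mathsf g\ \mathsf{amb}\ (\mathsf{let}\ t=x\,I\ \mathsf{in}\ \lambda z.(t\,I;\mho)),\qquad M_l=\lambda z.\,\mathsf{let}\ t=(x\,I\ \mathsf{amb}\ \mho)\ \mathsf{in}\ (t\,I;\mho).$$
Substitute a closed value $X$ of $\Lambda$ for $x$. Neither instance diverges, both have results, and all their results are inert. Each has a bad result exactly when $X\,I\Downarrow T$ for some $T$ with $T\,I\Uparrow$. By Corollary 2.3, no continuation separates them.

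However, with $X=\lambda z.\mathsf{now}$ the instance of $M_l$ passes and the instance of $M_e$ does not. Proposition 4.1 will turn this test into a context of $\Lambda$.

## 3. Removing Divergences

We first need an order that sees only convergent behaviour. *Lower similarity* $\le_\ell$ is the largest relation on closed values of $\Lambda$ such that $V\le_\ell V'$ and $V\,W\Downarrow U$ imply $V'\,W\Downarrow U'$ for some $U'$ with $U\le_\ell U'$. For closed terms, $P\le_\ell P'$ means that every result of $P$ is below a result of $P'$. Open terms are compared on all closed instances.

We use the following theorem [How96, Las98]: *lower similarity for the call-by-value λ-calculus with erratic choice is a compatible preorder.* It applies to $\Lambda$ because amb evaluates as erratic choice does, and $\mho$ as $\Omega$ does. Since $\mathsf g$ and $\mathsf b$ are mutually similar, so are $P^-$ and $P^+$ for every $P$.

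### 3.1 Masks

Define
$$m=\lambda s.\lambda t.\lambda y.\lambda a.\ \mathsf{let}\ u=(y\,a\ \mathsf{amb}\ t\,I)\ \mathsf{in}\ s\,s\,t\,u,$$
$$\mathsf{mask}_T(Y)=\lambda a.\ \mathsf{let}\ u=(Y\,a\ \mathsf{amb}\ T\,I)\ \mathsf{in}\ m\,m\,T\,u .$$
The term $m\,m\,T\,Y$ does not diverge, and its only result is $\mathsf{mask}_T(Y)$. Hence, for $T\in\{\mathsf g,\mathsf b\}$:

- The results of $\mathsf{mask}_T(Y)\,W$ are the values $\mathsf{mask}_T(Z)$ with $Y\,W\Downarrow Z$. In particular $\mathsf{mask}_T(Y)\le_\ell Y$.
- $\mathsf{mask}_{\mathsf g}(Y)\,W$ never diverges.
- $\mathsf{mask}_{\mathsf b}(Y)\,W$ diverges exactly when $Y\,W$ does.

So $\mathsf{mask}_{\mathsf g}$ hereditarily removes divergences. It is an analogue of taking the total part of a state in [Lai21]. On the other hand, $\mathsf{mask}_{\mathsf b}$ has no effect. To state this, put
$$\mathsf{wrap}(P)=\mathsf{let}\ t=\mathsf b\ \mathsf{in}\ \mathsf{let}\ y=P\ \mathsf{in}\ \mathsf{mask}_t(y).$$
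Let $\mathcal E$ be the least compatible relation on $\Lambda$ such that $V\mathrel{\mathcal E}V'$ implies $\mathsf{mask}_{\mathsf b}(V)\mathrel{\mathcal E}V'$, and $P\mathrel{\mathcal E}P'$ implies $\mathsf{wrap}(P)\mathrel{\mathcal E}P'$. It is closed under substitution of related values.

**Lemma 3.1.** *If $P\mathrel{\mathcal E}P'$ are closed, then $P\Uparrow$ if and only if $P'\Uparrow$.*

*Proof.* A derivation of $P\mathrel{\mathcal E}P'$ introduces finitely many outer wrappers on $P$. If what remains is an application, it also introduces finitely many outer masks on the function. Removing all of these gives a term $P_0\mathrel{\mathcal E}P'$ whose outermost rule matches that of $P'$, as for the non-critical pairs in Lemma 2.2.

The results of $P$ are those of $P_0$ with masks added, and each evaluation of $P$ contains the corresponding evaluation of $P_0$. Induction on evaluation, once in each direction, shows that results are matched up to $\mathcal E$ both ways. Also $P\Uparrow$ implies $P_0\Uparrow$, and $P\Uparrow$ follows from $P_0\Uparrow$ by finitely many rules. Each implication of the lemma now follows by coinduction, repeating the matching outermost rule. ∎

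Let $\mathcal G$ be generated by the basic pairs $(\mathsf{mask}_{\mathsf g}(Y),Y')$ of closed values of $\Lambda$ with $Y\le_\ell Y'$.

**Lemma 3.2.** *If $P\mathrel{\mathcal G}P'$ are closed and $P\Uparrow$, then $P'\Uparrow$.*

*Proof.* By compatibility, $\mathcal G$ is contained in $\le_\ell$. Consider a critical pair $(\mathsf{mask}_{\mathsf g}(Y)\,W,\ Y'\,W')$. Its left side does not diverge. A result on the left is $\mathsf{mask}_{\mathsf g}(Z)$ with $Y\,W\Downarrow Z$. Since $Y\,W\le_\ell Y'\,W'$, the right side has a result $Z'$ with $Z\le_\ell Z'$, and this gives a basic pair. Apply Lemma 2.2. ∎

### 3.2 Testing Similarity

With amb one can take a countable conjunction of divergences. This makes lower similarity observable.

**Lemma 3.3.** *For every closed value $V$ of $\Lambda$ there is a closed value $\chi_V$ of $\Lambda$ such that $\chi_V\,X\Uparrow$ if and only if $V\le_\ell X$.*

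*Proof.* Fix numerals $\ulcorner W\urcorner$ coding closed values. The deterministic fragment of $\Lambda$ has recursion and represents all total computable functions.

There is a value $\mathsf{val}$ such that $\mathsf{val}\,\ulcorner W\urcorner$ does not diverge and has a single result $\widetilde W$, with $W\le_\ell\widetilde W\le_\ell W$. To obtain it, take the usual environment-passing interpreter $\mathsf{ev}(\ulcorner M\urcorner,e)$. It decodes the outermost former of $M$ and executes that same former, returning $\lambda a.\mathsf{ev}(\ulcorner M'\urcorner,a::e)$ for an abstraction with body $M'$. Relate each interpreter state, compatibly, to the term it represents with the environment substituted. Induction on evaluation shows that this relation is a lower simulation in both directions.

Enumerate all finite evaluation derivations effectively, and define by recursion
$$S(v,x,i)=T(v,x,i)\ \mathsf{amb}\ S(v,x,i+1).$$
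If $v=\ulcorner V\urcorner$ and the $i$-th derivation has a conclusion $V\,W\Downarrow U$, put
$$T(v,x,i)=\mathsf{let}\ a=\mathsf{val}\,\ulcorner W\urcorner\ \mathsf{in}\ \mathsf{let}\ y=(x\,a\ \mathsf{amb}\ \mho)\ \mathsf{in}\ S(\ulcorner U\urcorner,y,0).$$
Otherwise put $T(v,x,i)=\Omega$. Let $\chi_V=\lambda x.S(\ulcorner V\urcorner,x,0)$.

If $V\le_\ell X$ and $V\,W\Downarrow U$, then $X\,\widetilde W$ has a result $Y$ with $U\le_\ell Y$. By coinduction, $S(\ulcorner V\urcorner,X,i)$ therefore diverges for all $i$ and all $V\le_\ell X$.

Conversely, suppose $\chi_V\,X\Uparrow$. Then every $T(\ulcorner V\urcorner,X,i)$ diverges. So whenever $V\,W\Downarrow U$, there is $Y$ with $X\,\widetilde W\Downarrow Y$ and $\chi_U\,Y\Uparrow$. If $X\le_\ell X'$ then $X\,\widetilde W\le_\ell X'\,W$, so $X'\,W$ has a result above $Y$. Hence
$$\{(V,X')\mid \chi_V\,X\Uparrow\text{ for some }X\le_\ell X'\}$$
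is a lower simulation. ∎

**Proposition 3.4.** *If $M\preceq N$ then $M\le_\ell N$.*

*Proof.* Let $\theta$ be a closing substitution in $\Lambda$ with $M\theta\Downarrow V$. Take $K=\lambda y.\lambda z.\chi_V\,y$ in Definition 2.1(2). The test on $M$ passes, so $N\theta\Downarrow X$ for some $X$ with $\chi_V\,X\Uparrow$. By Lemma 3.3, $V\le_\ell X$. ∎

## 4. The Context Lemma

### 4.1 Contexts from Tests

We implement $\mathsf{now}$ by running the test again. For a closed term $P$ of $\Lambda^{\mathsf{now}}$ and a fresh variable $s$, define
$$k=\lambda s.\ \mathsf g\ \mathsf{amb}\ \big(\mathsf{let}\ u=P\{s\,s/\mathsf{now}\}\ \mathsf{in}\ \lambda z.(u\,I;\mho)\big),\qquad \widehat P=\mathsf{let}\ t=k\,k\ \mathsf{in}\ t\,I .$$

**Proposition 4.1.** *$P$ passes if and only if $\widehat P\Uparrow$. Consequently $M\lesssim N$ implies $M\preceq N$.*

*Proof.* The term $k\,k$ does not diverge. Its results are $\mathsf g$ and the values $\lambda z.(U\,I;\mho)$ with $P\{k\,k/\mathsf{now}\}\Downarrow U$. All are inert, and $\widehat P$ diverges exactly when one of them is bad.

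Suppose $P\Downarrow U_0$ and $U_0^+I\Uparrow$. Put $U=U_0\{k\,k/\mathsf{now}\}$ and $T_0=\lambda z.(U\,I;\mho)$. Since $k\,k\Downarrow\mathsf g$, we have $P\{k\,k/\mathsf{now}\}\Downarrow U$, and so $k\,k\Downarrow T_0$.

Apply Lemma 2.2 to the basic pair of terms $(\mathsf b,k\,k)$ and the basic pair of values $(\mathsf b,T_0)$. The condition on results holds because $k\,k\Downarrow T_0$. We have $U\,I\in\mathcal D$, since $U_0^+I$ is related to it. The only critical pairs with divergent left side are $(\mathsf b\,W,\ T_0\,W')$, and $T_0\,W'\Uparrow$ follows from $U\,I\Uparrow$ by two rules. Thus $U\,I$ diverges and $T_0$ is bad.

Conversely, take a *smallest* derivation of a bad result of $k\,k$. It contains a derivation $d$ of $P\{k\,k/\mathsf{now}\}\Downarrow U$, where $U\,I\Uparrow$. By minimality, every evaluation of $k\,k$ within $d$ returns a good value. Take the basic pairs $(k\,k,\mathsf{now})$ and $(T,\mathsf g)$ for good inert $T\in\Lambda$. The induction of Lemma 2.2(1), applied to $d$, gives $P\Downarrow U_0$ with $U$ related to $U_0$.

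It follows that $U$ is related to $U_0^+$ by the basic pairs $(k\,k,\mathsf b)$, $(T,\mathsf g)$ for good inert $T$, and $(T,\mathsf b)$ for all inert $T$. These satisfy both conditions of Lemma 2.2. So $U_0^+I\Uparrow$, and $P$ passes.

For the last claim, express $\theta$ by $\mathsf{let}$-bindings around $M$. Clause (1) of Definition 2.1 is then an instance of $M\lesssim N$. The test $P$ in clause (2) gives $\widehat P=C[M]$, for a context $C$ of $\Lambda$ that does not depend on $M$. ∎

### 4.2 Tests from Contexts

Fix $M\preceq N$, with free variables $\vec x$. By Proposition 3.4, $M\le_\ell N$. Define
$$L=N\oplus M,\qquad H=N\oplus\big(\mathsf{let}\ t=\mathsf{now}\ \mathsf{in}\ \mathsf{let}\ y=M\ \mathsf{in}\ \mathsf{mask}_t(y)\big).$$
The term $H$ is the interpolant described in the introduction. In the second phase it behaves as $L$, since $H^+=N\oplus\mathsf{wrap}(M)$. In the first phase the results supplied by $M$ lose their divergences, and we shall see that $N$ can supply substitutes for them.

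Following [Pit94], we use contexts whose holes carry substitutions. A *template* is a term of $\Lambda$ extended with a term former $\square(\vec V)$. For $P\in\{M,N,L,H\}$, the filling $T[P]$ replaces each $\square(\vec V)$ by $P\{\vec V[P]/\vec x\}$. Filling commutes with substitution. An ordinary context is a template with hole $\square(\vec x)$.

**Lemma 4.2.** *If $Q$ is a closed template and $Q[L]$ passes, then $Q[H]$ passes.*

*Proof.* Present evaluation as reduction inside frames $E::=\langle\cdot\rangle\mid\mathsf{let}\ x=E\ \mathsf{in}\ T$, with the steps
$$(\lambda x.T)\,W\to T\{W/x\},\qquad \mathsf{let}\ x=V\ \mathsf{in}\ T\to T\{V/x\},\qquad T_1\ \mathsf{amb}\ T_2\to T_i .$$
We use induction on the length of a reduction witnessing that $Q[L]$ passes.

- **$Q$ is a value.** Then $Q[L]\,I\Uparrow$ and $Q[H]^+\mathrel{\mathcal E}Q[L]$. Apply Lemma 3.1.
- **$Q$ is a redex in a frame.** The first step has the form $Q[L]\to Q'[L]$, and also $Q[H]\to Q'[H]$. Apply the induction hypothesis to $Q'$.
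- **$Q=E\langle\square(\vec V)\rangle$.** Let $Q'=E\langle L\{\vec V/\vec x\}\rangle$, so that $Q'[L]=Q[L]$. Since $L$ begins with a choice, $Q'$ falls under the previous case, and $Q'[H]$ passes.

  Put $\theta=\{\vec V[H]/\vec x\}$ and $K=\lambda y.E[H]\langle y\rangle$. Then $\mathsf{let}\ y=L\theta\ \mathsf{in}\ K\,y$ passes. Each result of $L\theta$ comes from $M\theta$ or $N\theta$, so by Definition 2.1(2) the same test passes with $N\theta$. Every result of $N\theta$ is a result of $H\theta$. Hence $Q[H]$ passes.

The remaining case $Q=E\langle\mho\rangle$ cannot occur. ∎

Next we read an evaluation with $H$ as an evaluation with $N$. Let $\mathcal H$ be the least relation from $\Lambda^{\mathsf{now}}$ to templates that is compatible with the formers of $\Lambda$ and satisfies:

- $H\{\vec V/\vec x\}\mathrel{\mathcal H}\square(\vec V')$ whenever $\vec V\mathrel{\mathcal H}\vec V'$.
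- $\mathsf{mask}_{\mathsf g}(Y)\mathrel{\mathcal H}Y'$ whenever $Y\in\Lambda^{\mathsf{now}}$ and $Y'\in\Lambda$ are closed values with $Y^-\le_\ell Y'$.

It is closed under substitution of related values, and $T[H]\mathrel{\mathcal H}T$ for every template $T$.

**Lemma 4.3.** *Let $P\mathrel{\mathcal H}T$ be closed.*

1. *If $P\Downarrow U$, then $T[N]\Downarrow U'[N]$ for some template value $U'$ with $U\mathrel{\mathcal H}U'$.*
2. *If $P^+\Uparrow$, then $T[L]\Uparrow$.*

*Proof.* Since $M\le_\ell N$ and $\mathsf{mask}_{\mathsf g}(Y)\le_\ell Y$, we have $H^-\le_\ell N$. By compatibility and induction on $\mathcal H$,
$$P\mathrel{\mathcal H}T\quad\text{implies}\quad P^-\le_\ell T[N].\tag{$*$}$$

We prove (1) by induction on the evaluation. Only two cases differ from the non-critical cases of Lemma 2.2.

Suppose $P=H\{\vec V/\vec x\}$ and $T=\square(\vec V')$. If the evaluation selects $N$, apply the induction hypothesis to $N\{\vec V/\vec x\}\mathrel{\mathcal H}N\{\vec V'/\vec x\}$. Otherwise $U=\mathsf{mask}_{\mathsf g}(Y)$, where $M\{\vec V/\vec x\}\Downarrow Y$. By $(*)$ for $\vec V$, and $M\le_\ell N$, we have $M\{\vec V^-/\vec x\}\le_\ell T[N]$. So $T[N]\Downarrow Y'$ with $Y^-\le_\ell Y'$. Take $U'=Y'$, a template without holes.

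Suppose $P=\mathsf{mask}_{\mathsf g}(Y)\,W$ and $T=Y'\,W'$, where $Y^-\le_\ell Y'$ and $W\mathrel{\mathcal H}W'$. Then $U=\mathsf{mask}_{\mathsf g}(Z)$ with $Y\,W\Downarrow Z$. By $(*)$ for $W$, we have $Y^-W^-\le_\ell T[N]$. So $T[N]\Downarrow Z'$ with $Z^-\le_\ell Z'$. Take $U'=Z'$.

For (2), induction on $\mathcal H$ gives a term $P_1$ with $P^+\mathrel{\mathcal E}P_1\mathrel{\mathcal G}T[L]$. At a hole we use $H^+\mathrel{\mathcal E}L$. At a mask we keep $\mathsf{mask}_{\mathsf g}(Y^+)$ in $P_1$ and use $Y^+\le_\ell Y^-\le_\ell Y'$. Now apply Lemmas 3.1 and 3.2. ∎

**Proposition 4.4.** *If $T$ is a closed template and $T[L]\Uparrow$, then $T[N]\Uparrow$.*

*Proof.* We use coinduction on $\mathcal D=\{T[N]\mid T[L]\Uparrow\}$.

If $T=\square(\vec V)$, let $T'=N\{\vec V/\vec x\}$. Then $T'[N]=T[N]$, and $T'[L]\Uparrow$ by Definition 2.1(1). So we may assume that $T$ is not a hole. If $T$ is an application or an amb, or a $\mathsf{let}$ whose first component diverges when filled with $L$, the rule for $T[L]$ also derives $T[N]$ from members of $\mathcal D$.

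In the remaining case $T=\mathsf{let}\ x=T_1\ \mathsf{in}\ T_2$, and some result of $T_1[L]$ makes $T_2[L]$ diverge. Thus $Q[L]$ passes, where $Q=\mathsf{let}\ x=T_1\ \mathsf{in}\ \lambda z.T_2$. By Lemma 4.2 there is $U$ with
$$T_1[H]\Downarrow U\qquad\text{and}\qquad (T_2[H]\{U/x\})^+\Uparrow .$$
By Lemma 4.3(1), $T_1[N]\Downarrow U'[N]$ for some $U'$ with $U\mathrel{\mathcal H}U'$. Put $T_3=T_2\{U'/x\}$, so that $T_2[H]\{U/x\}\mathrel{\mathcal H}T_3$. By Lemma 4.3(2), $T_3[L]\Uparrow$. So $T_3[N]\in\mathcal D$, and $T[N]$ follows from it by the second rule for $\mathsf{let}$. ∎

A divergence of $C[M]$ yields one of $C[L]$, by selecting $M$ whenever a copy of $L$ is reached. Proposition 4.4 then gives a divergence of $C[N]$. Together with Proposition 4.1, this proves:

**Theorem 4.5 (Context Lemma).** *For all terms $M,N$ of $\Lambda$, $M\lesssim N$ if and only if $M\preceq N$.*

### 4.3 Examples

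The ordinary context lemma survives for terms with Boolean results, however amb is used in them or in their contexts.

**Corollary 4.6.** *Suppose that for every closing substitution $\theta$ in $\Lambda$, $M\theta\Uparrow$ implies $N\theta\Uparrow$, and every result of $M\theta$ is $\lambda a.\lambda b.a$ or $\lambda a.\lambda b.b$ and is also a result of $N\theta$. Then $M\lesssim N$.*

*Proof.* If $U^-$ is one of these two values, then $U$ does not contain $\mathsf{now}$, so $U=U^-$. Hence the results of $M\theta$ are among those of $N\theta$ also when $\theta$ is in $\Lambda^{\mathsf{now}}$. Thus $M\preceq N$. ∎

**Example 4.7.** In contrast to Example 2.4, a test of mere *convergence* can be moved under an abstraction. Let
$$N_e=\mathsf g\ \mathsf{amb}\ (x\,I;\mathsf b),\qquad N_l=\lambda z.((x\,I\ \mathsf{amb}\ \mho);\Omega).$$
Substitute any closed $X\in\Lambda^{\mathsf{now}}$ for $x$. Neither instance diverges, both have results, and all their results are inert. The first has a bad result exactly when $X^-I$ has a result, and the second exactly when $X^+I$ does. These conditions agree, since $X^-$ and $X^+$ are mutually similar. By Corollary 2.3 and Theorem 4.5, $N_e$ and $N_l$ are contextually equivalent.

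## 5. Denotational Semantics

Theorem 4.5 suggests that a value should denote two sets of events, one for each phase. Producing a result uses finitely many early events. A divergence may use countably many late events, and may depend on itself.

### 5.1 Events and Points

Let $\mathcal C(X)$ be the set of countable subsets of $X$. Let $\mathcal P(X)$ be the set of pairs $(F,a)$ with $a\in\mathcal C(X)$ and $F\subseteq a$ finite. The functor $X\mapsto\mathcal P(X)^2+\mathcal C(X)$ is accessible, so it has a final coalgebra $\mathbb E$ [Bar93]. Each element of $\mathbb E$ is uniquely either a *result event* $(F,a)\mapsto(F',a')$ or a *divergence event* $a\mapsto{\Uparrow}$. Every system of mutually recursive equations of these two forms has a solution in $\mathbb E$.

The *predecessors* of $(F,a)\mapsto(F',a')$ are the members of $F\cup F'$. Write $a^\circ$ for the set of result events in $a$. A set $a$ is *saturated* if, whenever it contains $(F,b)\mapsto(F',c)$ and $F_1'\subseteq c^\circ$ is finite, it contains $(F_1,b)\mapsto(F_1',c)$ for some finite $F_1\subseteq b^\circ$.

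Let $\mathit{Ev}$ be the largest subset of $\mathbb E$ such that, for each $e\in\mathit{Ev}$:

- the predecessors of $e$ are result events;
- no infinite chain of predecessors starts from $e$;
- the countable components of $e$ are saturated subsets of $\mathit{Ev}$.

The second condition plays the role of safety for the states of [Lai21].

**Definition 5.1.** A *point* is a pair $v=(v_0,v_1)$ with $v_1\subseteq\mathit{Ev}$ saturated and $v_0\subseteq v_1^\circ$. Points are ordered by componentwise inclusion, with least element $\bot$. We put $v^+=(v_1^\circ,v_1)$, and call $v$ *global* if $v=v^+$. A *probe* is a point with $v_0$ finite and $v_1$ countable.

Unions of saturated sets are saturated. A countable subset of a saturated set lies in a countable saturated subset, obtained by adding witnesses in $\omega$ stages. So the probes below a point form a directed set whose union is that point.

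### 5.2 Interpretation of Terms

An environment $\rho$ assigns points to variables. We define a point $[\![V]\!]\rho$, a downward closed set of probes $\mathrm{res}(M,\rho)$, and a truth value $\mathrm{div}(M,\rho)$. Below, $p,q,q'$ range over probes and $a$ over countable saturated subsets of $\mathit{Ev}$.

$$[\![x]\!]\rho=\rho(x),\qquad [\![\lambda x.M]\!]\rho=\big(\mathrm{gr}(\rho)^\circ,\ \mathrm{gr}(\rho^+)\big),$$
$$\text{where}\quad \mathrm{gr}(\rho)=\{p\mapsto q\mid q\in\mathrm{res}(M,\rho[x:=p])\}\ \cup\ \{a\mapsto{\Uparrow}\mid \mathrm{div}(M,\rho[x:=(\emptyset,a)])\}.$$

| Term | $q\in\mathrm{res}(-,\rho)$ when | $\mathrm{div}(-,\rho)$ when |
|---|---|---|
| $V$ | $q\le[\![V]\!]\rho$ | never |
| $V\,W$ | $(p\mapsto q')\in([\![V]\!]\rho)_0$ for some $p\le[\![W]\!]\rho$ and $q'\ge q$ | $(a\mapsto{\Uparrow})\in([\![V]\!]\rho)_1$ for some $a\subseteq([\![W]\!]\rho)_1$ |
| $\mathsf{let}\ x=M\ \mathsf{in}\ N$ | $q\in\mathrm{res}(N,\rho[x:=p])$ for some $p\in\mathrm{res}(M,\rho)$ | $\mathrm{div}(M,\rho)$, or $\mathrm{div}(N,\rho[x:=p])$ for some $p\in\mathrm{res}(M,\rho^+)$ |
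| $M\ \mathsf{amb}\ N$ | $q\in\mathrm{res}(M,\rho)\cup\mathrm{res}(N,\rho)$ | $\mathrm{div}(M,\rho)$ and $\mathrm{div}(N,\rho)$ |
| $\mho$ | never | never |

**Lemma 5.2.**

1. *The interpretations are monotone in $\rho$. Also $([\![V]\!]\rho)^+=[\![V]\!]\rho^+$, and $\mathrm{div}(M,\rho)$ depends only on $\rho^+$.*
2. *If $q\in\mathrm{res}(M,\rho)$, or $\mathrm{div}(M,\rho)$, then the same holds for some environment of probes below $\rho$.*
3. *If $(F,c)\in\mathrm{res}(M,\rho)$ and $F'\subseteq c^\circ$ is finite, then $(F',c)\in\mathrm{res}(M,\rho^+)$.*
4. *$[\![V]\!]\rho$ is a point.*

*Proof.* We use simultaneous structural induction. Part (1) is read from the clauses.

For (2), first consider $q\le[\![\lambda x.M]\!]\rho$. Each of the finitely many events in $q_0$ needs an environment of probes below $\rho$. Each of the countably many events in $q_1$ needs one below $\rho^+$. Take the union of the early components of the former, and the union of the late components of both. For an application, place the event and its argument in probes below the function and argument points. This case and the others then involve finitely many uses of the induction hypothesis, which are combined in the same way.

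For values, (3) follows from (1). For applications it follows from saturation of $([\![V]\!]\rho)_1$. For $\mathsf{let}$, with intermediate probe $p$, the hypothesis for $N$ gives $(F',c)\in\mathrm{res}(N,\rho^+[x:=p^+])$. By (2) and monotonicity, $p^+$ may be replaced by a probe $(F'',p_1)$. This probe lies in $\mathrm{res}(M,\rho^+)$ by (3) for $M$.

For (4), monotonicity gives $\mathrm{gr}(\rho)\subseteq\mathrm{gr}(\rho^+)$. Saturation of $\mathrm{gr}(\rho^+)$ follows by applying (3) and then (2) to the body. ∎

By induction using (1), $M\{V/x\}$ in $\rho$ has the same interpretation as $M$ in $\rho[x:=[\![V]\!]\rho]$. By (2), so do $(\lambda x.M)\,V$ and $\mathsf{let}\ x=V\ \mathsf{in}\ M$. We call these the *β-laws*.

To interpret $\Lambda^{\mathsf{now}}$, read $\mathsf{now}$ as $r\,I$, where $r$ is a reserved variable assigned the non-global point
$$\nu=\big([\![\lambda z.\mathsf g]\!]_0,\ [\![\lambda z.\mathsf b]\!]_1\big).$$
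This is a point because $[\![\mathsf g]\!]=\bot$. We omit the environment $[r:=\nu]$ for closed terms. We have $\mathrm{res}(\mathsf{now})=\mathrm{res}(\mathsf g)=\{\bot\}$ and $\nu^+=[\![\lambda z.\mathsf b]\!]$. Consequently $[\![V]\!]^+=[\![V^+]\!]$, and $\mathrm{div}(P)$ is equivalent to $\mathrm{div}(P^+)$. Induction on evaluation, using the β-laws, gives soundness:
$$P\Downarrow U\quad\text{implies}\quad\mathrm{res}(U)\subseteq\mathrm{res}(P).$$

### 5.3 Computational Adequacy

**Lemma 5.3.** *If $P\in\Lambda^{\mathsf{now}}$ is closed and $q\in\mathrm{res}(P)$, then $P\Downarrow U$ for some $U$ with $q_1\subseteq[\![U]\!]_1$.*

*Proof.* By König's lemma, the predecessor tree of each event is finite. So we may define a relation $p\lhd V$ between probes and closed values by recursion on the greatest height of an event in $p_0$. It holds when:

- $p_1\subseteq[\![V]\!]_1$, and
- for each $(p'\mapsto q')\in p_0$ and each $W$ with $p'\lhd W$, there is $U$ with $V\,W\Downarrow U$ and $q'\lhd U$.

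This relation is downward closed in $p$. We show by induction on $M$ that if $\rho\lhd\theta$ on ordinary variables, $\rho(r)=\nu$ and $q\in\mathrm{res}(M,\rho)$, then $M\theta\Downarrow U$ for some $U$ with $q\lhd U$.

For an abstraction, the first condition follows from $\rho^+\le[\![\theta]\!]^+$, monotonicity and substitution. The second is the induction hypothesis for the body. For an application, place the event $p\mapsto q'$ in the early component of a probe below $[\![V]\!]\rho$, and use the hypotheses for $V$ and $W$. For $\mathsf{now}$ we have $\bot\lhd\mathsf g$. Variables, $\mathsf{let}$, amb and $\mho$ follow directly from the clauses. ∎

**Proposition 5.4.** *If $P\in\Lambda$ is closed and $\mathrm{div}(P)$, then $P\Uparrow$.*

*Proof.* We use coinduction on the set of such $P$. Applications are handled by the β-laws. Amb, and a $\mathsf{let}$ with $\mathrm{div}(M)$, are immediate. If $p\in\mathrm{res}(M)$ and $\mathrm{div}(N,[x:=p])$, Lemma 5.3 gives $M\Downarrow U$ with $p^+\le[\![U]\!]^+$. Then $\mathrm{div}(N\{U/x\})$. ∎

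For the converse we build events from executions. The difficulty is to make predecessors well founded, as there are no types on which to induct.

Read the rules of Section 2 with environments in place of substitution. A *closure* is a pair $(\lambda x.N,\theta)$, where $\theta$ is a finite map from variables to closures and $x\notin\mathrm{dom}\,\theta$. A *call* of it is a derivation $c$ of $(N,\theta[x:=C'])\Downarrow C''$. We write $\mathrm{in}(c)=C'$ and $\mathrm{out}(c)=C''$. A value is evaluated by a one-node derivation. An application has three premises: the evaluations of its two values, and a call. There are countably many closures and calls.

A *budget* for a closure $C$ is, inductively, a finite set of pairs $(c,\gamma)$, where $c$ is a call of $C$ and $\gamma$ is a budget for $\mathrm{out}(c)$. For a derivation $d$ with $|d|$ nodes, define weight and height by
$$w(d,\beta)=|d|+h(\beta),\qquad h(\beta)=\max\{w(c,\gamma)\mid(c,\gamma)\in\beta\},\qquad h(\emptyset)=0.$$

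Given $d:(M,\theta)\Downarrow C$ and a budget $\beta$ for $C$, we define an assignment $\mathrm{use}(d,\beta)$ of a budget to each closure $\theta(y)$. For a call $c$, write $\mathrm{dem}(c,\gamma)$ for the budget that $\mathrm{use}(c,\gamma)$ assigns to the parameter. Unions below are pointwise and restricted to $\mathrm{dom}\,\theta$.

- For a variable, assign $\beta$ to it and $\emptyset$ to the others.
- For an abstraction, take the union of $\mathrm{use}(c,\gamma)$ over $(c,\gamma)\in\beta$.
- For an application with premises $d_V,d_W,c$, take $\mathrm{use}(d_V,\{(c,\beta)\})\cup\mathrm{use}(d_W,\mathrm{dem}(c,\beta))$.
- For $\mathsf{let}\ x=M_1\ \mathsf{in}\ M_2$ with premises $d_1,d_2$, take $\mathrm{use}(d_2,\beta)\cup\mathrm{use}(d_1,\gamma)$, where $\gamma=\mathrm{use}(d_2,\beta)(x)$.
- For amb with premise $d'$, take $\mathrm{use}(d',\beta)$.

This is a recursion on $w(d,\beta)$, with the invariant that every assigned budget has height less than $w(d,\beta)$. The invariant justifies the two nested calls:
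$$w(d_W,\mathrm{dem}(c,\beta))<1+w(c,\beta)<w(d,\beta),\qquad w(d_1,\gamma)<|d_1|+w(d_2,\beta)<w(d,\beta).$$
Also $w(d_V,\{(c,\beta)\})=1+w(c,\beta)$, and the other calls have smaller weight directly.

Now solve the following equations in $\mathbb E$:
$$e(c,\gamma)\;=\;\langle \mathrm{in}(c),\mathrm{dem}(c,\gamma)\rangle\mapsto\langle\mathrm{out}(c),\gamma\rangle,$$
$$\langle C,\beta\rangle=\big(\{e(c,\gamma)\mid(c,\gamma)\in\beta\},\ \|C\|\big),$$
$$\|C\|=\{e(c,\gamma)\mid c\text{ a call of }C,\ \gamma\text{ a budget for }\mathrm{out}(c)\}\ \cup\ \{\|C'\|\mapsto{\Uparrow}\mid C\text{ diverges on }C'\}.$$
The predecessors of $e(c,\gamma)$ have the form $e(c',\gamma')$ with $w(c',\gamma')<w(c,\gamma)$. Each $\|C\|$ is saturated, because every finite subset of $\|\mathrm{out}(c)\|^\circ$ comes from a budget. So all these events lie in $\mathit{Ev}$, and each $\langle C,\beta\rangle$ is a probe. We extend this notation pointwise to environments.

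**Lemma 5.5.** *For $M\in\Lambda$:*

1. *If $d:(M,\theta)\Downarrow C$ and $\beta$ is a budget for $C$, then $\langle C,\beta\rangle\in\mathrm{res}(M,\langle\theta,\mathrm{use}(d,\beta)\rangle)$.*
2. *If $(M,\theta)\Uparrow$, then $\mathrm{div}(M,\langle\theta,\emptyset\rangle)$.*

*Proof.* We use structural induction on $M$. Write $\rho$ for the environment in the statement. Note that $\langle\theta,\delta\rangle\le\rho^+$ for every assignment of budgets $\delta$. Variables, amb and $\mho$ are immediate.

*Abstraction.* Here $C=(\lambda x.N,\theta)$. By (1) for $N$, each event $e(c,\gamma)$ of $C$ lies in $\mathrm{gr}(\langle\theta,\mathrm{use}(c,\gamma)\rangle)$. So it lies in $\mathrm{gr}(\rho^+)$, and in $\mathrm{gr}(\rho)$ if $(c,\gamma)\in\beta$. By (2) for $N$, the divergence events of $\|C\|$ lie in $\mathrm{gr}(\rho^+)$. Thus $\langle C,\beta\rangle\le[\![\lambda x.N]\!]\rho$.

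*Application.* Let $V$ and $W$ evaluate to $C_1$ and $C_2$. For (1), the hypotheses give $\langle C_1,\{(c,\beta)\}\rangle\le[\![V]\!]\rho$ and $\langle C_2,\mathrm{dem}(c,\beta)\rangle\le[\![W]\!]\rho$. The event $e(c,\beta)$ is the required witness. For (2), they give $\|C_1\|\subseteq([\![V]\!]\rho)_1$ and $\|C_2\|\subseteq([\![W]\!]\rho)_1$. The witness is $\|C_2\|\mapsto{\Uparrow}$.

*Let.* Suppose $M_1$ evaluates to $C_1$. For (1), use the intermediate probe $\langle C_1,\gamma\rangle$, with $\gamma$ as in the definition of $\mathrm{use}$. For (2), use $\langle C_1,\emptyset\rangle$, which lies in $\mathrm{res}(M_1,\rho^+)$ by (1) for $M_1$. If instead $M_1$ diverges, apply (2) for $M_1$. ∎

Soundness, Lemma 5.3, Proposition 5.4 and Lemma 5.5 together give:

**Theorem 5.6 (Computational Adequacy).** *A closed term $P$ of $\Lambda$ has a result if and only if $\mathrm{res}(P)\ne\emptyset$, and diverges if and only if $\mathrm{div}(P)$.*

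Every semantic clause is monotone in the interpretations of its subterms. Hence:

**Corollary 5.7.** *If, for all $\rho$, $\mathrm{res}(M,\rho)\subseteq\mathrm{res}(N,\rho)$ and $\mathrm{div}(M,\rho)$ implies $\mathrm{div}(N,\rho)$, then $M\lesssim N$.*

This is consistent with the negative results of [LLP05] and [Lev07]. The least computation is $\mho$ rather than $\Omega$, and open terms are compared at non-global points.

## 6. Full Abstraction and Definability

The model contains points whose two phases differ in their convergent behaviour. No test has this ability, and the extra points make extra distinctions.

**Example 6.1.** Let $\rho(x)=(\emptyset,\{\bot\mapsto\bot\})$. For the equivalent terms of Example 4.7, $\mathrm{res}(N_e,\rho)=\{\bot\}$, whereas $\mathrm{res}(N_l,\rho)$ contains $(\emptyset,\{\emptyset\mapsto{\Uparrow}\})$. So the converse of Corollary 5.7 fails.

On the other hand, Example 2.4 shows that testing with closed values of $\Lambda$ is not enough. The points generated by $\nu$ give exactly the right distinctions. Call a point *$\nu$-definable* if it is denoted by a closed value of $\Lambda^{\mathsf{now}}$. Write $\mathrm{pass}(M,\rho)$ if $\mathrm{div}(u\,I,[u:=q])$ for some $q\in\mathrm{res}(M,\rho)$.

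**Theorem 6.2 (Relative Full Abstraction).** *Let $M,N\in\Lambda$, and let $k$ be a fresh variable. Then $M\lesssim N$ if and only if, for every environment $\rho$ of $\nu$-definable points:*

- *$\mathrm{div}(M,\rho)$ implies $\mathrm{div}(N,\rho)$, and*
- *$\mathrm{pass}(\mathsf{let}\ y=M\ \mathsf{in}\ k\,y,\ \rho)$ implies $\mathrm{pass}(\mathsf{let}\ y=N\ \mathsf{in}\ k\,y,\ \rho)$.*

*Proof.* Let $P$ be a closed term of $\Lambda^{\mathsf{now}}$. By Theorem 5.6, $\mathrm{div}(P)$ holds exactly when $P^+\Uparrow$.

If $P\Downarrow U$ and $U^+I\Uparrow$, then $\mathrm{div}(u\,I,[u:=[\![U]\!]])$. By Lemma 5.2(2), some probe $q\le[\![U]\!]$ suffices, and $q\in\mathrm{res}(P)$ by soundness. Conversely, if $q$ witnesses $\mathrm{pass}(P)$, Lemma 5.3 gives $P\Downarrow U$ with $q^+\le[\![U^+]\!]$. Then $U^+I\Uparrow$ by adequacy.

So $\mathrm{pass}(P)$ holds exactly when $P$ passes. By substitution, the two conditions in the statement are those of Definition 2.1. Apply Theorem 4.5. ∎

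### 6.1 Further Directions

We have shown that recursive contexts with amb observe just one thing beyond closed instances, namely the phase in which a divergent value was obtained, and that recording two phases gives a compositional model. The following questions remain.

- Can the points of the model be restricted by an intrinsic condition, so that full abstraction holds without reference to definability? By Lemma 3.3, such a condition must account for lower similarity, as well as exclude the point in Example 6.1.
- Is there an exact context lemma without $\mho$? A computation with no result must then diverge, so masks cannot be defined as in Section 3.
- Does the method extend to call-by-need amb [Mor98], where a shared computation may begin in one phase and finish in the other?
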